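# A short proof of the Jackson integral formula for the boundary qKZ equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshetikhin, Stokman and Vlaar proved that certain lattice sums of boundary Bethe vectors solve the boundary qKZ equations in tensor products of Verma modules. We give a short proof of their theorem. One change of summation variable turns the sum of Bethe vectors of the left boundary into a sum of Bethe vectors of the right boundary. Each factor of the transport operator then acts term by term on one of the two sums.

## 1. Introduction

The boundary qKZ equations were introduced by Cherednik [C]. For diagonal $K$-operators, Reshetikhin, Stokman and Vlaar solved them by Jackson integrals of Sklyanin's Bethe vectors [S]. They treated spin $\frac12$ in [RSV1] and arbitrary Verma modules in [RSV2, Theorems 1.1 and 6.2]. The latter result is Theorem 1 below.

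**Previous proof.** The only proof of Theorem 1 that I know is the one in [RSV2, §7]. It takes from [RSV1] an expansion of the Bethe vector and a reformulation of the equations. It also relies on the reflection equation in Verma modules, which is obtained there by fusion and analytic continuation. The equations are then split according to the degree $d$ in one tensor factor. For each $d$, an induction over sign changes reduces them to a trigonometric identity in $d$ variables. That identity is proved by antisymmetrisation over the Weyl group of type $C_d$.

Later work constructs other solutions. The paper [RSV3] gives a basis of contour integral solutions. The paper [HL] proves exchange and reflection relations for a particular contour integral in spin $\frac12$.

**What is new.** We show that the Jackson integral has two expressions,
$$
\sum_{\mathbf x\in\Lambda}w^-(\mathbf x;\mathbf t)\,\Phi^-(\mathbf x;\mathbf t)
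=\sum_{\mathbf z\in\Lambda+\tau/2}w^+(\mathbf z;\mathbf t-\tfrac\tau2)\,\Phi^+(\mathbf z;\mathbf t-\tfrac\tau2).
\tag{1}
$$
Here $\Phi^-$ and $\Phi^+$ are the Bethe vectors of the left and right boundary. Each is a sum over signs $\epsilon_i$, and (1) is the substitution $x_i=z_i+\epsilon_i\tau/2$. The three functional equations in the theorem make the terms match factor by factor.

The theorem follows quickly from (1). The proof needs no fusion, no splitting by degree and no $C_d$ identity. It treats all complex spins at once, and it gives separate reflection relations at the two boundaries (Proposition 6). No lemma of [RSV1] or [RSV2] is used. The only outside inputs are the three textbook facts in §2.2.

**Credit.** For spin $\frac12$, the sign expansions of both Bethe vectors appear in [K+, Proposition 3.4]. The proof of Lemma 2 below is their argument. They also show that the two vectors are proportional when the Bethe equations hold [K+, Proposition 3.5], and (1) is an off-shell analogue of this. Shifting summation variables according to their signs is a device of [RSV1, RSV2]. For one variable and $\eta=0$, it is used in [RSV1, §3.3] to obtain both reflection relations.

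## 2. The theorem

### 2.1. Definitions and statement

Write $[u]=\sinh u$. A sign $\pm$ between two terms of an argument denotes a product, as in $h(x\pm y)=h(x+y)h(x-y)$. A scalar added to a vector is added to every coordinate.

Fix $\eta,\xi_+,\xi_-,\ell_1,\dots,\ell_N\in\mathbb C$ and $\tau\in\mathbb C^\times$, with $e^\eta$ not a root of unity. Put
$$
\lambda_r=\ell_r\eta,\qquad \zeta_\pm=\xi_\pm-\tfrac\eta2,\qquad \mu(u)=\frac{[u+\eta]}{[u]}.
$$

The Verma module $M^\ell$ has basis $v_0,v_1,\dots$, where $v_n$ is the vector $m^\ell_{n+1}$ of [RSV2]. Define
$$
Hv_n=(\ell-n)\eta\,v_n,\qquad Yv_n=e^{(n-\ell+\frac12)\eta}[\eta]\,v_{n+1},
$$
$$
Xv_n=e^{(\ell-n+\frac12)\eta}\,\frac{[n\eta][(2\ell+1-n)\eta]}{[\eta]}\,v_{n-1}.
$$
The $L$-operator on $\mathbb C^2\otimes M^\ell$ is
$$
L(u)=\frac{\mathsf L(u+\frac\eta2)}{[u+\frac\eta2+\ell\eta]},\qquad
\mathsf L(u)=\begin{pmatrix}[u+H]&Y\\X&[u-H]\end{pmatrix}.
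\tag{2}
$$
The $K$-operators are
$$
K^\pm(u)v_n=\prod_{j=0}^{n-1}\frac{[\zeta_\pm-u+(\ell-j)\eta]}{[\zeta_\pm+u+(\ell-j)\eta]}\;v_n .
\tag{3}
$$
Let $\mathcal R(u)$ be the $R$-operator of quantum affine $\mathfrak{sl}_2$ on a product of two Verma modules, normalised to fix $v_0\otimes v_0$.

Let $M=M^{\ell_1}\otimes\dots\otimes M^{\ell_N}$ and $\Omega=v_0\otimes\dots\otimes v_0$. Subscripts indicate the tensor factors, or *sites*, on which an operator acts. The boundary qKZ equations are
$$
f(\mathbf t+\tau\mathbf e_r)=\Xi_r(\mathbf t)f(\mathbf t),\qquad r=1,\dots,N,
$$
where
$$
\begin{aligned}
\Xi_r(\mathbf t)={}&\mathcal R_{r,r+1}(t_r-t_{r+1}+\tau)\cdots\mathcal R_{r,N}(t_r-t_N+\tau)\;K^+_r(t_r+\tfrac\tau2)\\
&\times\mathcal R_{N,r}(t_N+t_r)\cdots\mathcal R_{r+1,r}(t_{r+1}+t_r)\\
&\times\mathcal R_{r-1,r}(t_{r-1}+t_r)\cdots\mathcal R_{1,r}(t_1+t_r)\\
&\times K^-_r(t_r)\;\mathcal R_{r,1}(t_r-t_1)\cdots\mathcal R_{r,r-1}(t_r-t_{r-1}).
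\end{aligned}
\tag{4}
$$

Suppressing $\mathbf t$ from the notation, put $T(u)=L_1(u-t_1)\cdots L_N(u-t_N)$ and
$$
a(u)=\prod_r[u-t_r+\lambda_r],\qquad d(u)=\prod_r[u-t_r-\lambda_r].
$$
Let $\mathcal B(u)$ be the upper right entry of
$$
T(u)^{-1}\operatorname{diag}\Bigl(1,\frac{[\xi_-+u]}{[\xi_--u]}\Bigr)T(-u),
$$
and set
$$
\overline{\mathcal B}(u)=\frac{d(u)}{a(u)}\,\frac{[\zeta_--u]}{\mu(2u)}\,\mathcal B(u+\tfrac\eta2).
$$

**Theorem 1** ([RSV2, Theorem 6.2]). *Let $g,h,F_1,\dots,F_N$ be meromorphic functions with*
$$
g(u+\tau)=\frac{[\zeta_--u][\zeta_+-u-\frac\tau2]}{[\zeta_-+u+\tau][\zeta_++u+\frac\tau2]}\,g(u),
$$
$$
h(u+\tau)=\frac{[u+\tau][u+\eta]}{[u][u+\tau-\eta]}\,h(u),\qquad
F_r(u+\tau)=\frac{[u+\tau-\lambda_r]}{[u+\tau+\lambda_r]}\,F_r(u).
$$
*Let $\mathbf x^0\in\mathbb C^S$ be generic and put $\Lambda=\mathbf x^0+\tau\mathbb Z^S$. Suppose that*
$$
f(\mathbf t)=\sum_{\mathbf x\in\Lambda}\ \prod_ig(x_i)\prod_{i<j}h(x_i\pm x_j)\prod_{r,i}F_r(t_r\pm x_i)\ \overline{\mathcal B}(x_1)\cdots\overline{\mathcal B}(x_S)\,\Omega
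\tag{5}
$$
*converges mero-uniformly. Then $f$ solves the boundary qKZ equations.*

*Mero-uniform* convergence means the following. Locally in $\mathbf t$, after multiplication by one nonzero holomorphic function, the terms are holomorphic and the series converges absolutely and uniformly. Thus $f$ is meromorphic, and (5) converges absolutely for almost every $\mathbf t$.

The word *generic* is left unspecified in [RSV2]. We use these two conditions, for $\mathbf x\in\Lambda$ and $i<j$:

- **(G1)** The numbers $g(x_i)$, $h(x_i+x_j)$, $h(x_i-x_j)$ and $1/[x_i+\frac\tau2-\zeta_+]$ are finite.
- **(G2)** The numbers $[2x_i]$, $[x_i+x_j]$ and $[x_i-x_j]$ are bounded away from zero on $\Lambda$.

We have $\inf_n|[u+n\tau]|>0$ unless $u$ lies in the closure of $\tau\mathbb Z+\pi\mathrm i\mathbb Z$. That closure is either discrete or the imaginary axis. So the conditions exclude only countably many complex hyperplanes, together with at most finitely many real hyperplanes when $\tau$ is imaginary.

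### 2.2. Standard facts

For the first two facts see [EFK, Lecture 9]. The second also follows by multiplying out (2).

**(F1) Yang–Baxter equation.**
$$
\mathcal R_{rs}(t_r-t_s)\,L_s(u-t_s)L_r(u-t_r)=L_r(u-t_r)L_s(u-t_s)\,\mathcal R_{rs}(t_r-t_s).
$$

**(F2) Unitarity.** $L(u)L(-u)=1$.

**(F3) The ordinary algebraic Bethe ansatz** [KBI, Chapter VII]. Write
$$
\mathsf T(u)=\mathsf L_1(u-t_1)\cdots\mathsf L_N(u-t_N)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}.
$$
The operators $B(u)$ commute with each other, and
$$
D(u)B(y)=\mu(u-y)B(y)D(u)-\frac{[\eta]}{[u-y]}B(u)D(y).
\tag{6}
$$
Writing $B(\mathbf y)=\prod_jB(y_j)$, one has
$$
\begin{aligned}
D(u)B(\mathbf y)\Omega={}&d(u)\prod_j\mu(u-y_j)\,B(\mathbf y)\Omega\\
&-\sum_j\frac{[\eta]\,d(y_j)}{[u-y_j]}\prod_{k\ne j}\mu(y_j-y_k)\ B(u)\prod_{k\neq j}B(y_k)\,\Omega .
\end{aligned}
\tag{7}
$$
Formulas (6) and (7) also hold with $(D,d,\eta)$ replaced by $(A,a,-\eta)$, including the $\eta$ inside $\mu$.

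## 3. The left and right Bethe vectors

Define
$$
\begin{aligned}
\Psi^-(\mathbf y;\mathbf t)&=\prod_i[y_i+\zeta_-]\,d(-y_i)\prod_{i<j}\mu(-y_i-y_j)\ B(\mathbf y)\Omega,\\
\Psi^+(\mathbf y;\mathbf t)&=\prod_i[y_i-\zeta_+]\,a(-y_i)\prod_{i<j}\mu(y_i+y_j)\ B(\mathbf y)\Omega,
\end{aligned}
$$
and, with $\epsilon\mathbf x=(\epsilon_1x_1,\dots,\epsilon_Sx_S)$,
$$
\Phi^\pm(\mathbf x;\mathbf t)=\sum_{\epsilon\in\{1,-1\}^S}\epsilon_1\cdots\epsilon_S\,\Psi^\pm(\epsilon\mathbf x;\mathbf t).
$$

In this section write $\zeta=\zeta_-$, $k_1=[\zeta-u]$ and $k_2=[\zeta+u+\eta]$. We use one addition formula:
$$
k_1[u+\eta-s]+k_2[u+s]=[2u+\eta][\zeta+s].
\tag{8}
$$

Put
$$
\begin{pmatrix}A&B\\C&D\end{pmatrix}^{\natural}=\begin{pmatrix}D&-B\\-C&A\end{pmatrix}.
$$
This operation reverses products of matrices whose entries act on different sites. Define
$$
U(u)=\mathsf T(u)^\natural\operatorname{diag}(k_1,k_2)\,\mathsf T(-u),\qquad
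\mathbb B(u)=-\frac{U(u)_{12}}{\mu(2u)}.
$$
Since $\mathsf L(-u)=-\mathsf L(u)^\natural$, fact (F2) gives $T(u+\frac\eta2)^{-1}=\mathsf T(u)^\natural/d(u)$. Also $T(-u-\frac\eta2)=\mathsf T(-u)/a(-u)$. Hence
$$
\overline{\mathcal B}(u)=-\frac{\mathbb B(u)}{a(u)a(-u)}=-\frac{\mathbb B(u)}{\prod_r[t_r-\lambda_r\pm u]}.
\tag{9}
$$

**Lemma 2.** $\ \mathbb B(x_1)\cdots\mathbb B(x_S)\Omega=\Phi^-(\mathbf x;\mathbf t)$.

*Proof.* We have $U(u)_{12}=k_1D(u)B(-u)-k_2B(u)D(-u)$. By (6), and (8) with $s=u$,
$$
\mathbb B(u)=\sum_{\epsilon\in\{1,-1\}}\epsilon\,[\zeta+\epsilon u]\,B(\epsilon u)D(-\epsilon u).
$$
We use induction on $S$, the case $S=0$ being trivial. Apply $\mathbb B(x_1)$ to $\Phi^-(x_2,\dots,x_S;\mathbf t)$. Write $y_i=\epsilon_ix_i$ and use (7) with $u=-y_1$.

The first term of (7) gives $\Phi^-(\mathbf x;\mathbf t)$. The contribution of the $j$-th remaining term depends on $\epsilon_1$ and $\epsilon_j$ only through
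$$
\epsilon_1\epsilon_j\frac{[\zeta+y_1][\zeta+y_j]}{[y_1+y_j]}
\cdot\Bigl(d(y_j)d(-y_j)\prod_{k\ne1,j}\mu(-y_k\pm y_j)\ B(y_1)B(-y_1)\Bigr).
$$
The expression in parentheses is independent of both signs. By (8) with $\eta=0$ and $s=-y_j$, the factor in front of it sums over $\epsilon_1$ to
$$
\epsilon_j\,\frac{[2x_1][\zeta\pm x_j]}{[x_1\pm x_j]}.
$$
This sums to zero over $\epsilon_j$. ∎

**Lemma 3.**
$$
\begin{aligned}
K^-_1(t_1)\,\Phi^-(\mathbf x;\mathbf t)&=\Phi^-(\mathbf x;\mathbf t|_{t_1\to-t_1}),\\
K^+_N(-t_N)\,\Phi^+(\mathbf x;\mathbf t)&=\Phi^+(\mathbf x;\mathbf t|_{t_N\to-t_N}).
\end{aligned}
$$

*Proof.* Site $1$ and the variable $t=t_1$ enter $U(u)$ only through its middle factor
$$
V(t)=\mathsf L(u-t)^\natural\operatorname{diag}(k_1,k_2)\,\mathsf L(-u-t).
$$
Use $HY=Y(H-\eta)$, $XH=(H-\eta)X$, and (8) with $s=H+t$ and $s=H-t$. This gives
$$
V(t)=\begin{pmatrix}
-k_1[u-H\pm t]-k_2YX&[2u+\eta]\,Y[\zeta+H+t]\\[2pt]
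[2u+\eta]\,[\zeta+H-t]X&-k_2[u+H\pm t]-k_1XY
\end{pmatrix}.
\tag{10}
$$
The diagonal entries are even in $t$ and diagonal in the basis $(v_n)$. By (3), the eigenvalues $\kappa_n$ of $K^-(t)$ satisfy
$$
\kappa_{n+1}[\zeta+(\ell-n)\eta+t]=\kappa_n[\zeta+(\ell-n)\eta-t].
$$
Hence $K^-(t)V(t)=V(-t)K^-(t)$. So moving $K_1^-(t_1)$ through $\mathbb B(u)$ changes $t_1$ to $-t_1$. Since $K^-_1(t_1)\Omega=\Omega$, Lemma 2 gives the first identity.

The second identity is the mirror image of the first. Exchanging the two diagonal entries of a matrix also reverses products over different sites. Therefore reversing the order of the sites and replacing each $H$ by $-H$ turns $\mathsf T$ into
$$
\begin{pmatrix}D&B\\C&A\end{pmatrix}.
$$
By the last sentence of (F3), this chain satisfies (6) and (7) with $-\eta$ in place of $\eta$.

Apart from (F3), the proofs of Lemma 2 and of the first identity used only the shape of $\mathsf L$ in (2) and the properties
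$$
Hv_n=(\ell-n)\eta\, v_n,\qquad Yv_n\in\mathbb Cv_{n+1},\qquad Xv_n\in\mathbb Cv_{n-1}.
$$
They therefore apply to the reversed chain, with $(\eta,\zeta)$ replaced by $(-\eta,-\zeta_+)$. This replacement turns $\Phi^-$ into $\Phi^+$. By (3), it turns $K^-(t)$ into $K^+(-t)$. ∎

## 4. The change of variable

Put $g^-=-g$ and $\phi_r(u)=F_r(u)/[u-\lambda_r]$. The three functional equations can be rewritten as follows, for both $\epsilon=1$ and $\epsilon=-1$:
$$
g^-(u+\epsilon\tfrac\tau2)\,[\epsilon u+\tfrac\tau2+\zeta_-]=g^+(u)\,[\epsilon u-\zeta_+],
\tag{11}
$$
$$
h(u+\epsilon\tau)\,\mu(-\epsilon u-\tau)=h(u)\,\mu(\epsilon u),
\tag{12}
$$
$$
\phi_r(u+\tau)\,[u+\tau+\lambda_r]=\phi_r(u)\,[u-\lambda_r].
\tag{13}
$$
In (11), the case $\epsilon=1$ defines $g^+$, and the case $\epsilon=-1$ is then the equation for $g$ at $u-\frac\tau2$. The two cases of (12) are the equation for $h$ at $u$ and at $u-\tau$.

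Define the weights
$$
w^\pm(\mathbf x;\mathbf t)=\prod_ig^\pm(x_i)\prod_{i<j}h(x_i+x_j)h(x_i-x_j)\prod_{r,i}\phi_r(t_r+x_i)\phi_r(t_r-x_i).
$$
By (9) and Lemma 2, the summand of (5) is $w^-(\mathbf x;\mathbf t)\Phi^-(\mathbf x;\mathbf t)$. The next lemma is the key step.

**Lemma 4.** *Let $\epsilon\in\{1,-1\}^S$, $x_i=z_i+\epsilon_i\frac\tau2$ and $\mathbf s=\mathbf t-\frac\tau2$. Then*
$$
w^-(\mathbf x;\mathbf t)\,\Psi^-(\epsilon\mathbf x;\mathbf t)=w^+(\mathbf z;\mathbf s)\,\Psi^+(\epsilon\mathbf z;\mathbf s).
$$

*Proof.* Put $y_i=\epsilon_iz_i$, so that $\epsilon_ix_i=y_i+\frac\tau2$. The operators $B$ on the two sides agree, because $\epsilon_ix_i-t_r=y_i-s_r$. The scalar factors agree in three groups.

For each $i$, equation (11) gives
$$
g^-(x_i)[\epsilon_ix_i+\zeta_-]=g^+(z_i)[y_i-\zeta_+].
$$

For each $i<j$ we have $x_i-\epsilon_i\epsilon_jx_j=z_i-\epsilon_i\epsilon_jz_j$. So (12), with $u=z_i+\epsilon_i\epsilon_jz_j$ and $\epsilon=\epsilon_i$, gives
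$$
h(x_i\pm x_j)\,\mu(-\epsilon_ix_i-\epsilon_jx_j)=h(z_i\pm z_j)\,\mu(y_i+y_j).
$$

For each $r$ and $i$ we have $t_r-\epsilon_ix_i=s_r-y_i$. So (13), with $u=s_r+y_i$, gives
$$
\phi_r(t_r\pm x_i)\,[-\epsilon_ix_i-t_r-\lambda_r]=\phi_r(s_r\pm z_i)\,[-y_i-s_r+\lambda_r].
$$
The brackets in the last line are the factors of $d$ and $a$. Multiplying these identities proves the lemma. ∎

We shall sum over $\Lambda$ separately for each $\epsilon$, and with the sites in any order. For an ordering $\sigma$ of $1,\dots,N$, let $\Psi^\pm_\sigma$ and $\Phi^\pm_\sigma$ be the vectors in $M$ obtained by multiplying the factors of $\mathsf T$ in the order $\sigma$. By relabelling, Lemmas 3 and 4 hold for every $\sigma$, with $1$ and $N$ replaced by its first and last entries.

The next lemma shows that the convergence assumed in Theorem 1 already justifies these rearrangements.

**Lemma 5.** *For almost every $\mathbf t$, all the series $\sum_{\mathbf x\in\Lambda}w^-(\mathbf x;\mathbf t)\Psi^-_\sigma(\epsilon\mathbf x;\mathbf t)$ converge absolutely.*

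*Proof.* All terms lie in one finite-dimensional weight space, on which we fix a norm. Put
$$
E(\mathbf x)=\exp\Bigl(2N\sum_i|\operatorname{Re}x_i|\Bigr).
$$
The Laurent polynomials $[u+\zeta_-]$, $d(-u)$ and $B(u)$ involve only powers $e^{ku}$ with $|k|$ at most $1$, $N$ and $N-1$ respectively. The factors $\mu$ are bounded by (G2). Hence
$$
\|\Psi^-_\sigma(\epsilon\mathbf x;\mathbf t)\|\le C\,E(\mathbf x)\qquad(\mathbf x\in\Lambda),
\tag{14}
$$
locally uniformly in $\mathbf t$. Since (5) converges absolutely, it suffices to show that $\|\Phi^-(\mathbf x;\mathbf t)\|\ge c(\mathbf t)E(\mathbf x)$ with $c(\mathbf t)>0$ almost everywhere. We compute one coordinate of $\Phi^-$.

Let primes refer to the chain without site $N$. Then
$$
B(u)=B'(u)[u-t_N-H_N]+A'(u)Y_N.
$$
As $X_N$ does not occur, the component of $B(\mathbf y)\Omega$ with $v_0$ at site $N$ is $\prod_i[y_i-t_N-\lambda_N]\,B'(\mathbf y)\Omega'$. Including the last factor of each $d(-y_i)$, the same component of $\Phi^-$ is $\prod_i[t_N+\lambda_N\pm x_i]\,(\Phi^-)'$.

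Repeat this until one site remains. There (10) gives $\mathbb B(u)=-[2u]\,Y[\zeta_-+H+t_1]$. So the coefficient of $v_S\otimes v_0\otimes\dots\otimes v_0$ in $\Phi^-$ is a nonzero constant times
$$
\prod_{n=0}^{S-1}[\zeta_-+\lambda_1-n\eta+t_1]\ \prod_{i=1}^S\Bigl([2x_i]\prod_{r=2}^N[t_r+\lambda_r\pm x_i]\Bigr).
$$
For almost every $\mathbf t$, each sinh factor here is bounded away from zero on $\Lambda$. If $|[u]|\ge\delta>0$, then
$$
e^{|\operatorname{Re}u|}\le2|[u]|+1\le(2+\delta^{-1})\,|[u]|.
$$
The coefficient is therefore at least $c(\mathbf t)E(\mathbf x)$ in absolute value. ∎

## 5. Proof of Theorem 1

For almost every $\mathbf t$, Lemmas 4 and 5 allow us to define $f_\sigma$ by either of two equal sums:
$$
f_\sigma(\mathbf t)=\sum_{\mathbf x\in\Lambda}w^-(\mathbf x;\mathbf t)\,\Phi^-_\sigma(\mathbf x;\mathbf t)
=\sum_{\mathbf z\in\Lambda+\tau/2}w^+(\mathbf z;\mathbf t-\tfrac\tau2)\,\Phi^+_\sigma(\mathbf z;\mathbf t-\tfrac\tau2).
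\tag{15}
$$
Indeed, for each $\epsilon$ the substitution $x_i=z_i+\epsilon_i\frac\tau2$ is a bijection from $\Lambda+\frac\tau2$ to $\Lambda$. All factors are finite by (G1) and (G2). For the standard ordering we have $f_\sigma=f$, and (15) is (1).

We may assume that no $F_r$ vanishes identically, since otherwise the theorem is trivial. Applying (13) at $u$ and at $-u-\tau$ shows that $\theta_r(u)=\phi_r(u)/\phi_r(-u)$ is $\tau$-periodic. Put
$$
\rho_r(t)=\prod_i\theta_r(t\pm x^0_i).
$$
Since $\theta_r(u)\theta_r(-u)=1$, we have $\rho_r(t)\rho_r(-t)=1$.

**Proposition 6.** *For almost every $\mathbf t$,*

(a) $\ \mathcal R_{rs}(t_r-t_s)\,f_{(\dots,s,r,\dots)}(\mathbf t)=f_{(\dots,r,s,\dots)}(\mathbf t)$,

(b) $\ K^-_r(t_r)\,f_{(r,\dots)}(\mathbf t)=\rho_r(t_r)\,f_{(r,\dots)}(\mathbf t|_{t_r\to-t_r})$,

(c) $\ K^+_r(\frac\tau2-t_r)\,f_{(\dots,r)}(\mathbf t)=\rho_r(t_r)\,f_{(\dots,r)}(\mathbf t|_{t_r\to\tau-t_r})$.

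*Proof.* Each relation holds term by term in one of the sums (15).

(a) By (F1), $\mathcal R_{rs}(t_r-t_s)$ intertwines the operators $B$ of the two orderings. It also fixes $\Omega$.

(b) By the periodicity of $\theta_r$, for $\mathbf x\in\Lambda$,
$$
w^-(\mathbf x;\mathbf t)=\rho_r(t_r)\,w^-(\mathbf x;\mathbf t|_{t_r\to-t_r}).
$$
Apply the first identity of Lemma 3 to the first sum.

(c) Put $\mathbf s=\mathbf t-\frac\tau2$. For $\mathbf z\in\Lambda+\frac\tau2$, the numbers $s_r+z_i$ and $s_r-z_i$ are congruent modulo $\tau$ to $t_r+x_i^0$ and $t_r-x_i^0$. Hence
$$
w^+(\mathbf z;\mathbf s)=\rho_r(t_r)\,w^+(\mathbf z;\mathbf s|_{s_r\to-s_r}).
$$
Apply the second identity of Lemma 3 to the second sum. The reflection $s_r\to-s_r$ is $t_r\to\tau-t_r$. ∎

Now apply the factors of (4) to $f(\mathbf t)$, from right to left.

1. By (a), the first $r-1$ operators $\mathcal R$ move site $r$ to the front of the ordering.
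2. By (b), $K^-_r(t_r)$ changes the variable at site $r$ to $-t_r$ and contributes $\rho_r(t_r)$.
3. By (a), the operators $\mathcal R_{j,r}(t_j+t_r)$ move site $r$ to the end.
4. By (c), $K^+_r(t_r+\frac\tau2)$ changes its variable from $-t_r$ to $t_r+\tau$ and contributes $\rho_r(-t_r)$.
5. By (a), the remaining operators $\mathcal R$ return site $r$ to its place.

Therefore
$$
\Xi_r(\mathbf t)f(\mathbf t)=\rho_r(t_r)\rho_r(-t_r)\,f(\mathbf t+\tau\mathbf e_r)=f(\mathbf t+\tau\mathbf e_r)
$$
for almost every $\mathbf t$. Both sides are meromorphic, so they are equal. This proves Theorem 1. ∎

## 6. The domain of convergence

Theorem 1.1 of [RSV2] states the result on a parameter domain where the convergence hypothesis holds. For completeness we verify this too, for arbitrary solutions $g,h,F_r$ of the functional equations.

**Proposition 7.** *For generic $\mathbf x^0$, the series (5) converges mero-uniformly if $\operatorname{Re}\tau<0$, $\operatorname{Re}\eta\ge0$ and*
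$$
\beta:=\operatorname{Re}\Bigl(2\xi_++2\xi_-+2\bigl(2\textstyle\sum_r\ell_r-1\bigr)\eta+\tau\Bigr)<0.
$$

*Proof.* Let $p$ be one of $g$, $h$, $\phi_r$, and let $\gamma$ be respectively
$$
2\zeta_++2\zeta_-+\tau,\qquad -2\eta,\qquad 2\lambda_r+\tau.
$$
The multiplier $p(u+\tau)/p(u)$ prescribed by the functional equation tends to $e^{\gamma}$ as $\operatorname{Re}u\to-\infty$ and to $e^{-\gamma}$ as $\operatorname{Re}u\to+\infty$. Both limits are approached exponentially fast.

For $u$ in a fixed disc, only finitely many of the multipliers at $u+n\tau$ have zeros or poles. So one nonzero holomorphic factor clears the poles of all the $p(u+n\tau)$. After multiplication by it, they are $O(e^{|n|\operatorname{Re}\gamma})$ uniformly on the disc. For the fixed arguments of $g$ and $h$, no such factor is needed, by (G1). In particular the factors $h$ are bounded on $\Lambda$.

Write $\mathbf x=\mathbf x^0+\tau\mathbf n$ and $|\mathbf n|=\sum_i|n_i|$. Locally in $\mathbf t$, after clearing poles, we obtain
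$$
w^-(\mathbf x;\mathbf t)=O\bigl(e^{(\beta+2N\operatorname{Re}\tau)|\mathbf n|}\bigr).
$$
The vector $\Phi^-$ is entire in $\mathbf t$, and by (14) it is $O(e^{-2N|\mathbf n|\operatorname{Re}\tau})$. The terms of (5) are thus uniformly $O(e^{\beta|\mathbf n|})$, which is summable. ∎

## References

[C] I. Cherednik, *Quantum Knizhnik–Zamolodchikov equations and affine root systems*, Comm. Math. Phys. 150 (1992), 109–136.

[EFK] P. Etingof, I. Frenkel, A. Kirillov Jr., *Lectures on Representation Theory and Knizhnik–Zamolodchikov Equations*, American Mathematical Society, 1998.

[HL] C. Hagendorf, J. Liénardy, *The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik–Zamolodchikov equations*, arXiv:2008.03220.

[K+] N. Kitanine, K. K. Kozlowski, J. M. Maillet, G. Niccoli, N. A. Slavnov, V. Terras, *Correlation functions of the open XXZ chain I*, J. Stat. Mech. (2007), P10009; arXiv:0707.1995.

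[KBI] V. E. Korepin, N. M. Bogoliubov, A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions*, Cambridge University Press, 1993.

[RSV1] N. Reshetikhin, J. Stokman, B. Vlaar, *Boundary quantum Knizhnik–Zamolodchikov equations and Bethe vectors*, Comm. Math. Phys. 336 (2015), 953–986; arXiv:1305.1113.

[RSV2] N. Reshetikhin, J. Stokman, B. Vlaar, *Boundary quantum Knizhnik–Zamolodchikov equations and fusion*, Ann. Henri Poincaré 17 (2016), 137–177; arXiv:1404.5492.

[RSV3] N. Reshetikhin, J. Stokman, B. Vlaar, *Integral solutions to boundary quantum Knizhnik–Zamolodchikov equations*, Adv. Math. 323 (2018), 486–528; arXiv:1602.08457.

[S] E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988), 2375–2389.
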